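\documentclass[12pt,a4paper]{article}
\usepackage{amssymb}
\usepackage{amsmath}

\newtheorem{theorem}{Theorem}
\newtheorem{prop}{Proposition}[section]
\newcommand{\qed}{\hfill$\square$\medskip}
\newcommand{\p}{\partial}
\newcommand{\pb}{\bar\partial}
\newcommand{\zb}{{\bar z}}
\newcommand{\wb}{{\bar w}}
\newcommand{\ub}{\bar u}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}

\begin{document}

\title{On the conformal self-duality equations\\ in Riemannian and neutral signature}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Dunajski, Ferapontov and Kruglikov reduced conformal anti-self-duality in neutral signature to two third-order PDEs for two potentials. Their coordinates do not exist on a Riemannian manifold. We show that every anti-self-dual conformal structure, Riemannian or neutral, is locally given by a second-order system for one complex and one real function. The system has an explicit Lax pair and is elliptic in the Riemannian case. The real function can be eliminated, which leaves a single complex equation for a single complex function. We also prove that, among systems with constant-coefficient linearisation at flat space, one real potential never suffices, and a Riemannian system of minimal total order must consist of three second-order equations.
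\end{abstract}

\section{Introduction}

Anti-self-dual (ASD) conformal structures are the basic integrable geometry in four dimensions \cite{Penrose, AHS}. They occur in two real signatures, Riemannian and neutral. In neutral signature, Dunajski, Ferapontov and Kruglikov \cite{DFK} showed that all of them are locally represented by
\be
\label{DFKmetric}
g=dwdx+dzdy+F_ydw^2-(F_x+G_y)dwdz+G_xdz^2,
\ee
where $F$ and $G$ solve two third-order PDEs, whose Lax pair goes back to \cite{BDM}. This form continues to be used in work on the general ASD equations \cite{Plan, Bog26, DM}. It rests on a foliation by totally null surfaces, which a Riemannian metric cannot have. Complexifying does not remove the difficulty: complex conjugation sends the foliation to a transverse one, and so gives no pointwise reality condition on $F$ and $G$. The purpose of this paper is to give a potential form that covers both signatures, and to examine how far it can be simplified.

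In Section 2 we write the ASD equations in coordinates adapted to a complex structure. Here ASD means that the self-dual Weyl tensor $W_+$ is zero. Given complex coordinates $(z,w)$, we choose the orientation in which $dz\wedge dw$ is self-dual, and write $|\alpha|^2$ for the symmetric product $\alpha\bar\alpha$. The first result is the following.

\begin{theorem}
\label{th1}
Near any point, a smooth ASD conformal structure of Riemannian or neutral signature is represented in suitable complex coordinates $(z,w)$ by
\be
\label{metric}
g=|u_zdz+u_wdw|^2+H|dw|^2,
\ee
where $u$ is a complex function, $H$ is a real function, $u_zH\neq0$, and
\be
\label{system}
Q(u)=u_zH_\zb,\qquad Q(\ln|H|)=0.
\ee
Here
\[
Q=L+H\p_z\p_\zb,\qquad
L=|u_z|^2\p_w\p_\wb-u_w\ub_\zb\,\p_z\p_\wb-u_z\ub_\wb\,\p_w\p_\zb+|u_w|^2\p_z\p_\zb .
\]
Conversely, every solution of (\ref{system}) with $u_zH\ne0$ gives an ASD metric (\ref{metric}). It is Riemannian if $H>0$ and neutral if $H<0$.
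\end{theorem}
System (\ref{system}) is equivalent to $[X_1,X_2]=0$ for the dispersionless Lax pair
\be
\label{lax}
X_1=\p_\zb+\lambda V_1-\lambda^2V_1(\ln|H|)\p_\lambda,\qquad
X_2=\p_\wb+\lambda V_2-\lambda^2V_2(\ln|H|)\p_\lambda,
\ee
where
\be
\label{V}
V_1=\ub_\zb\Big(\p_w-\frac{u_w}{u_z}\p_z\Big),\qquad
V_2=\ub_\wb\Big(\p_w-\frac{u_w}{u_z}\p_z\Big)-\frac{H}{u_z}\p_z .
\ee
In real terms (\ref{system}) is a quasilinear system of three second-order equations. Its principal part is diagonal and is given by the inverse of the conformal metric, so it is elliptic for $H>0$. Its analytic solutions have 6 free real functions of 3 variables, the number found for ASD structures in \cite{Grossman}.

The closest precedent is Bogdanov's system for Riemannian Einstein--Weyl geometry \cite{Bog20}, a positive definite counterpart of the three-dimensional theorem of \cite{DFK}. The symbol of his system is what $Q$ becomes when $\p_z$ and $\p_\zb$ are replaced by a single real derivative. In four dimensions, Boyer \cite{Boyer} characterised ASD Hermitian metrics by conditions on the Lee form and the scalar curvature. Potentials are known for special classes: Ricci-flat \cite{Plebanski}, Einstein \cite{Przanowski}, K\"ahler, and hyper-Hermitian \cite{GS, Dun99, KS}. We know of no earlier potential form for the general Riemannian ASD structure.

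\medskip

System (\ref{system}) has one more real unknown than (\ref{DFKmetric}). This unknown can be removed, together with one equation. For a complex function $u$ put
\be
\label{HR}
\beta=\arg u_z,\qquad H=-\frac{L(\beta)}{\beta_{z\zb}},\qquad R=H+Q(\ln|H|),
\ee
and call $u$ \emph{non-degenerate} if $u_z$, $\beta_{z\zb}$ and $L(\beta)$ do not vanish.

\begin{theorem}
\label{th2}
Near any point, a smooth ASD conformal structure of Riemannian or neutral signature is given by (\ref{metric}) and (\ref{HR}), where $u$ is a non-degenerate solution of the single complex equation
\be
\label{single}
L(u)+R\,u_{z\zb}=u_zR_\zb .
\ee
Conversely, every non-degenerate solution of (\ref{single}) gives an ASD metric.
\end{theorem}
No genericity is required of the structure or of the point. Equation (\ref{single}) has order six and a degenerate symbol, and its solutions are exactly the solutions of (\ref{system}) with $\beta_{z\zb}\ne0$. In particular the elimination adds no spurious freedom. Absorbing one equation into the others in this way is a nonlinear version of a device from Stafford's theory of linear systems \cite{Stafford, QR}.

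\medskip

In Section 3 we ask whether the Riemannian equations could instead be written as two third-order PDEs, as in \cite{DFK}, or as one real PDE, as in \cite{Plebanski}. Let $g_0$ be the Euclidean metric. By an \emph{infinitesimal ASD deformation} we mean the $t$-derivative at $t=0$ of a real-analytic family $g_t$ of ASD metrics near the origin. Consider $m$ real PDEs for $m$ real functions on $\R^4$, together with a formula expressing a metric through these functions and finitely many of their derivatives. We call this a \emph{heavenly form} of the Riemannian ASD equations if it has a solution with the following properties.
\begin{itemize}
\item[(a)] The corresponding metric is $g_0$.
\item[(b)] At this solution, the linearisation $P$ of the system and the linearisation $A$ of the metric formula have constant coefficients, and $\det P\not\equiv0$.
\item[(c)] Near the origin, every infinitesimal ASD deformation equals $A\phi+\mathcal L_Xg_0+fg_0$ for some vector field $X$, function $f$ and solution of $P\phi=0$.
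\end{itemize}

\begin{theorem}
\label{th3}
There is no heavenly form with $m=1$. If the equations of a heavenly form have order at most $k$, then $mk\geq6$, and equality forces $m=3$, $k=2$. System (\ref{system}) is a heavenly form that attains equality.
\end{theorem}
Equation (\ref{single}) is not defined at the flat solution $u=z$. Whether a single \emph{real} equation can describe all ASD structures once (b) is dropped is a question that we leave open. Section 4 shows how several classical equations sit inside (\ref{system}).

\smallskip

{\bf Regularity conditions.} Structures and functions are of class $C^\infty$ unless stated otherwise. Analyticity is assumed only when counting free functions and in Theorem \ref{th3}. The symbol $\ub_\zb$ denotes the $\zb$-derivative of $\ub$, so that $\ub_\zb=\overline{u_z}$.

\section{Anti-self-duality equations}

We use the following form of the twistor criterion \cite{Penrose, AHS}. An $\alpha$-plane is a totally null complex 2-plane with self-dual bivector. These planes form a $\C\mathbb P^1$-bundle over $M^4$. Suppose that they are spanned by vector fields $U_1(\lambda), U_2(\lambda)$, linear in an affine fibre coordinate $\lambda$. Modulo $\p_{\bar\lambda}$, the Levi-Civita connection lifts these fields to
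\[
X_k=U_k+m_k\p_\lambda,
\]
with $m_k$ polynomial in $\lambda$. Modulo $X_1$ and $X_2$, the commutator $[X_1,X_2]$ is a multiple of $\p_\lambda$, and this multiple vanishes identically if and only if $W_+=0$.

Let $Z$ be the set of $\alpha$-planes transverse to their complex conjugates. It is the whole bundle in Riemannian signature, and the complement of a circle in each fibre in neutral signature. If $W_+=0$, then $X_1,X_2,\p_{\bar\lambda}$ span an involutive distribution on $Z$, transverse to its conjugate. By the Newlander--Nirenberg theorem this is the $(0,1)$-bundle of a complex structure on $Z$; see \cite{AHS}, and \cite{LM} for the neutral case. A complex hypersurface transverse to the fibres is locally a graph over $M^4$. It therefore induces a complex structure $I$ on an open set of $M^4$ whose $(0,1)$-spaces are $\alpha$-planes. We call such an $I$ \emph{compatible}. Thus compatible complex structures exist near every point of an ASD manifold.

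\subsection{Anti-self-duality equations in Hermitian coordinates}

Let $g=g_{j\bar k}dz^jd\bar z^k$ be a Hermitian metric of either signature, where $(z^1,z^2)=(z,w)$. For a nowhere zero complex function $\rho$ put
\be
\label{Vgen}
V_k=\rho\,(g_{1\bar k}\p_w-g_{2\bar k}\p_z),\qquad k=1,2.
\ee
These fields form a frame of $T^{1,0}$, since
\be
\label{D}
V_1\wedge V_2=D\,\p_z\wedge\p_w,\qquad D=\rho^2\det(g_{j\bar k}).
\ee
We may therefore define functions $a_k,b_k$ by
\be
\label{ab}
\p_\zb V_2-\p_\wb V_1=a_2V_1-a_1V_2,\qquad [V_1,V_2]=b_2V_1-b_1V_2,
\ee
where $\p_\zb,\p_\wb$ act on the coefficients of the vector fields.

\begin{prop}
\label{criterion}
The metric $g$ is ASD if and only if
\be
\label{three}
\begin{array}{c}
\p_\zb a_2-\p_\wb a_1=0,\qquad V_1(b_2)-V_2(b_1)=0,\\[2mm]
\p_\zb b_2-\p_\wb b_1+V_1(a_2)-V_2(a_1)+a_1b_2-a_2b_1=0 .
\end{array}
\ee
\end{prop}

\noindent{\bf Proof.} The matrix $g(V_j,\p/\p\bar z^k)$ is skew. Hence $\p_\zb+\lambda V_1$ and $\p_\wb+\lambda V_2$ span a totally null plane for each $\lambda$. It is an $\alpha$-plane for $\lambda=0$, and so for all $\lambda$. The lifts of these fields satisfy
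\begin{align*}
[X_1,X_2]={}&(\lambda a_2+\lambda^2b_2-m_2)V_1-(\lambda a_1+\lambda^2b_1-m_1)V_2\\
&+\big(X_1(m_2)-X_2(m_1)\big)\p_\lambda .
\end{align*}
This vector lies in the span of $X_1,X_2,\p_\lambda$ and has no $\p_\zb$ or $\p_\wb$ component, so it is a multiple of $\p_\lambda$. It follows that $m_k=\lambda a_k+\lambda^2b_k$, and that $W_+=0$ is equivalent to $X_1(m_2)=X_2(m_1)$. The coefficients of $\lambda$, $\lambda^3$ and $\lambda^2$ in this equation are (\ref{three}). \qed

For the metric (\ref{metric}) we have
\[
g_{1\bar1}=|u_z|^2,\quad g_{1\bar2}=u_z\ub_\wb,\quad g_{2\bar2}=|u_w|^2+H,\quad \det(g_{j\bar k})=|u_z|^2H,
\]
and the choice $\rho=1/u_z$ turns (\ref{Vgen}) into (\ref{V}). The fundamental form is the real two-form
\be
\label{omega}
\omega=ig_{j\bar k}\,dz^j\wedge d\bar z^k=i(\p u\wedge\pb\ub+H\,dw\wedge d\wb).
\ee

\begin{prop}
\label{ansatz}
Let $u$ be a complex function with $u_z\neq0$, and let $H$ be any real function. The following conditions are equivalent:
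\be
\label{equiv}
Q(u)=u_zH_\zb,\qquad \p_\zb V_2=\p_\wb V_1,\qquad \pb(\omega/u_z)=0 .
\ee
If they hold and $H\ne0$, then (\ref{metric}) is ASD if and only if $Q(\ln|H|)=0$.
\end{prop}

\noindent{\bf Proof.} The second and third conditions both say that $\p_\zb(g_{j\bar2}/u_z)=\p_\wb(g_{j\bar1}/u_z)$ for $j=1,2$. They are equivalent to the first because, by (\ref{V}),
\[
\p_\zb V_2-\p_\wb V_1=
\left[\ub_\zb\Big(\frac{u_w}{u_z}\Big)_\wb-\ub_\wb\Big(\frac{u_w}{u_z}\Big)_\zb-\Big(\frac{H}{u_z}\Big)_\zb\right]\p_z
=\frac{Q(u)-u_zH_\zb}{u_z^2}\,\p_z .
\]

Now assume (\ref{equiv}) and $H\neq 0$, so that $a_1=a_2=0$. Put $h=\ln|H|$ and $\kappa=\ub_\zb/u_z$. Then $D=\kappa H$. Taking the Lie derivative of (\ref{D}) along $V_k$ gives
\[
b_k={\rm div}\,V_k-V_k(D)/D,\qquad\mbox{where}\quad {\rm div}(r\p_z+s\p_w)=r_z+s_w .
\]
Since $\omega$ is real, the third condition in (\ref{equiv}) implies $\p(\omega/\ub_\zb)=0$. In components this reads ${\rm div}(V_k/\kappa)=0$. Therefore ${\rm div}\,V_k=V_k(\kappa)/\kappa$, and
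\[
b_k=-V_k(h).
\]
The first equation of (\ref{three}) is now trivial. So is the second, since
\[
V_1(b_2)-V_2(b_1)=-[V_1,V_2](h)=b_1V_2(h)-b_2V_1(h)=0.
\]
Using $\p_\zb V_2=\p_\wb V_1$, the left-hand side of the third becomes
\[
\p_\zb b_2-\p_\wb b_1=V_1(h_\wb)-V_2(h_\zb)=Q(h)/u_z .
\]
\qed

The same calculation establishes the Lax pair. The term linear in $\lambda$ in the commutator of the fields (\ref{lax}) vanishes exactly when (\ref{equiv}) holds, and the whole commutator is then $\lambda^2u_z^{-1}Q(h)\p_\lambda$.

\medskip

\noindent{\bf Proof of Theorem \ref{th1}.} The converse statement is contained in Proposition \ref{ansatz}. For the direct one, choose a compatible complex structure near the given point, and holomorphic coordinates with $g_{1\bar1}>0$.

Start with $\rho=1$. By (\ref{three}) the form $a_1d\zb+a_2d\wb$ is $\pb$-closed, so by the Dolbeault lemma it equals $\pb\psi$ for some complex function $\psi$. Replacing $\rho$ by $e^\psi$ changes $(a_1,a_2)$ into $(a_1-\psi_\zb,\,a_2-\psi_\wb)=(0,0)$. We now have $\p_\zb V_2=\p_\wb V_1$. The $\p_w$-component of this equation, and the Dolbeault lemma again, give a complex function $u$ with
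\[
\rho\, g_{1\bar1}=\ub_\zb,\qquad \rho\, g_{1\bar2}=\ub_\wb .
\]
In particular $u_z\ne0$.

Next replace $(g,\rho)$ by $(fg,\rho/f)$, where $f=|\rho|^2g_{1\bar1}>0$. This leaves $V_1,V_2$ unchanged, and results in $\rho=1/u_z$, $g_{1\bar1}=|u_z|^2$ and $g_{1\bar2}=u_z\ub_\wb$. The metric is thus (\ref{metric}) with $H=g_{2\bar2}-|u_w|^2$, and $H\neq0$ because $g$ is non-degenerate. Both equations (\ref{system}) follow from Proposition \ref{ansatz}. \qed

The proof applies to any compatible complex structure and any holomorphic chart with $g_{1\bar1}>0$. By choosing the chart suitably and adding a constant to $\psi$, we can arrange that the given point is the origin and that
\be
\label{normal}
u_z=1,\qquad u_w=0,\qquad H=\epsilon=\pm1\qquad\mbox{at the origin.}
\ee
For a positive definite ASD Hermitian metric on a pseudoconvex domain in $\C^2$, both $\pb$-equations are solvable on the whole domain, so $u$ and $H$ exist globally.

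\subsection{Anti-self-duality equations via one complex function}

The Lee form $\theta$ of a Hermitian metric is defined by $d\omega=\theta\wedge\omega$. A conformal rescaling changes it by an exact form, so $d\theta$ depends only on $[g]$ and $I$. The next proposition relates it to the phase $\beta=\arg u_z$.

\begin{prop}
\label{phase}
Let $u_z\ne0$, and let $H$ be any real function, possibly with zeros, such that $L(u)+Hu_{z\zb}=u_zH_\zb$. Then
\[
L(\beta)+H\beta_{z\zb}=0 .
\]
If moreover $H\neq 0$, the Lee form of (\ref{metric}) satisfies $d\theta=2i\p\pb\beta$.
\end{prop}

\noindent{\bf Proof.} Put $\hat\omega=\omega/|u_z|$. By (\ref{equiv}), $\pb(e^{-i\beta}\hat\omega)=0$. Combining this with its complex conjugate, we obtain
\[
d\hat\omega=\hat\theta\wedge\hat\omega,\qquad \hat\theta=i(\pb\beta-\p\beta),\qquad d\hat\theta=2i\p\pb\beta .
\]
This proves the second statement. Applying $d$ once more gives $\p\pb\beta\wedge\omega=0$, which by (\ref{omega}) is $L(\beta)+H\beta_{z\zb}=0$. \qed

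To solve for $H$ we need $d\theta(\p_z,\p_\zb)\ne0$. This fails, for instance, for a K\"ahler structure, but it can always be achieved by changing $I$.

\begin{prop}
\label{choice}
In Theorem \ref{th1} the coordinates and the function $u$ can be chosen so that $\beta_{z\zb}\neq0$ at the given point.
\end{prop}

\noindent{\bf Proof.} Start from a solution normalised by (\ref{normal}), and let $I$ be its complex structure. Use $(z,w,\lambda)$ as smooth coordinates on $Z$. By (\ref{lax}), $\lambda=0$ is a complex hypersurface on which $z$ and $w$ are holomorphic. Choose holomorphic coordinates $(\zeta^0,\zeta^1,\zeta^2)$ on $Z$ which restrict to $(0,z,w)$ there. As $\zeta^0$ is holomorphic in $\lambda$, it equals $\lambda$ times a smooth non-vanishing function, which we may take to be 1 at the origin. The complex hypersurface $\zeta^0=i\zeta^1\zeta^2$ is then a graph
\[
\lambda=\Lambda=izw+O(3),
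\]
where $O(n)$ stands for smooth terms vanishing to order $n$ at the origin. It defines a second compatible complex structure $I'$. The restrictions of $\zeta^1,\zeta^2$ are holomorphic coordinates for $I'$, with differentials $dz,dw$ at the origin.

Let $\omega'$ and $\theta'$ be the fundamental form and the Lee form of $(g,I')$. At the origin $V_1=\p_w$ and $V_2=-\epsilon\p_z$, so the $\alpha$-plane with parameter $\lambda$ is annihilated by
\[
e^1=dz+\epsilon\lambda\, d\wb,\qquad e^2=dw-\lambda\, d\zb .
\]
To first order in $\lambda$ we have $g=|e^1|^2+\epsilon|e^2|^2$ at this point, and the corresponding fundamental form is
\[
i(e^1\wedge\bar e^1+\epsilon\, e^2\wedge\bar e^2)=\omega+(2i\epsilon\bar\lambda\,dz\wedge dw+{\rm c.c.}).
\]
Substituting $\lambda=\Lambda$ gives
\[
\omega'-\omega=2\epsilon\,\zb\wb\,dz\wedge dw+{\rm c.c.}+O(3).
\]
Now $(\theta'-\theta)\wedge\omega=d(\omega'-\omega)+O(2)$, and the wedge product with $\omega$ is an isomorphism from one-forms to three-forms. Hence
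\[
\theta'-\theta=-2i(\zb\,dz-\epsilon\,\wb\,dw)+{\rm c.c.}+O(2).
\]
At the origin we obtain
\[
d\theta'-d\theta=4i(dz\wedge d\zb-\epsilon\,dw\wedge d\wb).
\]
So at least one of $d\theta(\p_z,\p_\zb)$ and $d\theta'(\p_z,\p_\zb)$ is non-zero. Apply the proof of Theorem \ref{th1} to the corresponding complex structure and chart, and use Proposition \ref{phase}. \qed

\noindent{\bf Proof of Theorem \ref{th2}.} Given an ASD structure, take $(u,H)$ as in Proposition \ref{choice}. By Proposition \ref{phase}, $H=-L(\beta)/\beta_{z\zb}$, and since $H\ne0$ the function $u$ is non-degenerate. The second equation of (\ref{system}) says that $R=H$, and the first then becomes (\ref{single}).

Conversely, let $u$ be a non-degenerate solution of (\ref{single}), with $H$ and $R$ defined by (\ref{HR}). The operators $L$ and $Q$ are real, so $R$ is real. We may therefore apply Proposition \ref{phase} with $R$ in place of $H$, which gives $L(\beta)+R\beta_{z\zb}=0$. Comparing with the definition of $H$, we find $R=H$. Hence $Q(\ln|H|)=0$, and (\ref{single}) reduces to $Q(u)=u_zH_\zb$. By Theorem \ref{th1} the metric is ASD. \qed

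\subsection{Anti-self-duality equations near the flat metric}

Put $u=z+U$, $\ub=\zb+\tilde U$ and $H=e^h$. The linearisation of (\ref{system}) at $U=h=0$ is
\be
\label{linear}
\Delta U=h_\zb,\qquad \Delta\tilde U=h_z,\qquad \Delta h=0,\qquad\mbox{where}\quad\Delta=\p_z\p_\zb+\p_w\p_\wb .
\ee
Its triangular form lets us replace analytic Cauchy data by boundary data. Let $B$ be the closed unit ball in $\C^2$, and fix $0<\alpha<1$.

\begin{prop}
Any boundary values for $(u,\ln H)$ sufficiently close to $(z,0)$ in $C^{2,\alpha}(\p B)$ extend to a unique solution of (\ref{system}) close to $(z,0)$ in $C^{2,\alpha}(B)$. The solution is real-analytic in the interior. Every germ of a Riemannian ASD conformal structure is equivalent to the germ at the origin of such a solution.
\end{prop}

\noindent{\bf Proof.} By Schauder theory the inhomogeneous Dirichlet problem for (\ref{linear}) is uniquely solvable in $C^{2,\alpha}(B)$: one finds first $h$ and then $U$. The inverse function theorem gives the first statement. The second is interior regularity for analytic elliptic systems \cite{Morrey}.

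For the third, normalise a given solution by (\ref{normal}). Adding a function of $\zb,\wb$ to $u$ affects neither (\ref{metric}) nor (\ref{system}), so we may assume $u=z+O(2)$. For $s>0$ the functions $s^{-1}u(sz,sw)$ and $H(sz,sw)$ again solve (\ref{system}) and define an equivalent germ. They tend to $z$ and $1$ in $C^{2,\alpha}(B)$ as $s\to0$. \qed

\section{Heavenly forms of the self-duality equations}

We compare an arbitrary heavenly form with (\ref{linear}) by means of two components of the linearised Weyl tensor. The last step of the proof is a standard topological obstruction to ellipticity in odd order; compare \cite{ALP}.

\medskip

\noindent{\bf Proof of Theorem \ref{th3}.} System (\ref{system}) satisfies (a) and (b) at the solution $u=z$, $H=1$. For an analytic family $g_t$, the proof of Theorem \ref{th1} can be carried out with $t$ as a parameter. Indeed, after complexification the Newlander--Nirenberg theorem and the Dolbeault lemma become the Frobenius theorem and the Poincar\'e lemma. Making the standard choices at $t=0$ and differentiating in $t$ gives (c).

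Conversely, each real polynomial solution of (\ref{linear}) produces an infinitesimal ASD deformation. To see this, multiply its Cauchy data on a hyperplane by $t$, use them as data for $(u-z,\ln H)$, and solve (\ref{system}) by the Cauchy--Kowalevskaya theorem.

\smallskip

\noindent{\bf Step 1: two invariants.} Let $e,e'$ be constant complex vectors that span a totally null plane of $g_0$. For a symmetric tensor $\gamma$ put
\[
c(\gamma)=\p_e^2\,\gamma(e',e')-2\,\p_e\p_{e'}\gamma(e,e')+\p_{e'}^2\,\gamma(e,e).
\]
This vanishes on all tensors $\mathcal L_Xg_0+fg_0$. Let $c_1$ and $c_2$ correspond to the pairs $(\p_w,\p_\zb)$ and $(\p_\wb,\p_z)$. On the linearisation of (\ref{metric}) they are
\be
\label{c}
c_1=-U_{ww\zb},\qquad c_2=-\tilde U_{\wb\wb z}.
\ee

\smallskip

\noindent{\bf Step 2: comparison of modules.} Let $\mathcal R=\C[\p_z,\p_w,\p_\zb,\p_\wb]$. Given a heavenly form, let $N=\mathcal R^m/\mathcal R^mP$ be the module of constant-coefficient linear expressions in $\phi$, modulo the equations $P\phi=0$. Let $N'\subset N$ be the submodule generated by $c_1(A\phi)$ and $c_2(A\phi)$. Define $N_0'\subset N_0$ in the same way from (\ref{linear}) and (\ref{c}).

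Suppose that $r_1c_1+r_2c_2=0$ in $N'$, where $r_1,r_2\in\mathcal R$. By (c) this relation holds on all infinitesimal ASD deformations, and therefore on all polynomial solutions of (\ref{linear}). The module $N_0$ is graded, with $U,\tilde U$ in degree 0 and $h$ in degree 1. Every linear functional on one of its graded pieces is the set of Taylor coefficients of a polynomial solution. Hence the relation holds in $N_0$. We conclude that there is a surjective homomorphism $N'\to N_0'$.

\smallskip

\noindent{\bf Step 3: localisation.} The polynomial $\Delta$ is irreducible, so the localisation $\mathcal S$ of $\mathcal R$ at $(\Delta)$ is a discrete valuation ring. The operators $\p_z,\p_w,\p_\zb,\p_\wb$ are units in $\mathcal S$. By (\ref{c}), $N_0'\otimes\mathcal S$ contains $U$ and $\tilde U$. By (\ref{linear}) it then contains $h$, and so equals $N_0\otimes\mathcal S$. Put $v=\p_\zb^{-1}U$ and $v'=\p_\zb^{-1}U-\p_z^{-1}\tilde U$. The relations (\ref{linear}) become $h=\Delta v$, $\Delta v'=0$ and $\Delta^2v=0$, whence
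\[
N_0'\otimes\mathcal S\cong\mathcal S/(\Delta)\oplus\mathcal S/(\Delta^2).
\]
This module has length 3 and is not cyclic. By Step 2 it is a quotient of a submodule of $N\otimes\mathcal S$.

Over $\mathcal S$, submodules and quotients of cyclic modules are cyclic. Thus $N\otimes\mathcal S$ is not cyclic, and $m\geq2$. Moreover its length is at least 3. By the Smith normal form this length is the multiplicity of $\Delta$ in $\det P$. So $\Delta^3$ divides $\det P$, and $mk\geq\deg\det P\geq6$.

\smallskip

\noindent{\bf Step 4: the case of equality.} If $mk=6$, then $\det P$ is a non-zero constant multiple of $\Delta^3$. Let $P_k$ be the part of $P$ of degree $k$. Then $\det P_k=\det P$, so the real matrix $P_k(\xi)$ is invertible for every real $\xi\ne0$.

Suppose that $k$ is odd, so that $m=2$ or $m=6$. Since $P_k(-\xi)=-P_k(\xi)$, this matrix trivialises the sum of $m$ copies of the tautological line bundle over $\R\mathbb P^3$. But the total Stiefel--Whitney class of this sum is $(1+x)^m\in\mathbb Z_2[x]/(x^4)$, which equals $1+x^2\neq1$ for both values of $m$. Hence $k$ is even. As $m\geq2$, only $m=3$, $k=2$ remains. \qed

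The signature enters only in Step 4. In neutral signature $\Delta$ has real zeros, and this leaves room for the third-order system of \cite{DFK}.

\section{Reductions of the self-duality equations}

Three classical families are visible in (\ref{system}). In this section the signature is Riemannian.

\medskip

\noindent{\bf Hyper-Hermitian case:} for $H=1$ the system reduces to one complex elliptic equation of second order,
\be
\label{HH}
|u_z|^2u_{w\wb}-u_w\ub_\zb\,u_{z\wb}-u_z\ub_\wb\,u_{w\zb}+(1+|u_w|^2)u_{z\zb}=0 .
\ee
Locally it describes exactly the hyper-Hermitian conformal structures. Indeed, define a real endomorphism $J$ by $J\p_\zb=V_1$, $J\p_\wb=V_2$. It anticommutes with $I$, and (\ref{Vgen}) gives
\[
J^2=-|\rho|^2\det(g_{j\bar k})=-H.
\]
For $H=1$, the $\alpha$-planes with constant $\lambda$ are the $(0,1)$-spaces of the constant unit combinations of $I,J,IJ$. They are integrable because (\ref{lax}) then has no $\p_\lambda$ terms.

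Conversely, on a hyper-Hermitian manifold the fields $V_1=J\p_\zb$, $V_2=J\p_\wb$ have the form (\ref{Vgen}), because $g(J\cdot,\cdot)$ is skew. Integrability for all constant $\lambda$ gives $a_k=0$. The proof of Theorem \ref{th1} then needs no function $\psi$, and yields $H=1$.

A related generalisation of the first heavenly equation, with two potentials, appears in \cite{GS}. A generalisation for real hyper-Hermitian metrics is attributed to Tod in \cite{Dun99}.

\medskip

\noindent{\bf Scalar-flat K\"ahler case:} let $K$ be a K\"ahler potential, and put
\[
u=K_\zb,\qquad H=K_{z\zb}K_{w\wb}-K_{z\wb}K_{w\zb}.
\]
Then (\ref{metric}) is $K_{z\zb}$ times the K\"ahler metric, and $\omega/u_z=i\p\pb K$. By (\ref{equiv}) the first equation of (\ref{system}) holds identically. The second says that the scalar curvature of the K\"ahler metric vanishes. Imposing also $H=1$ gives Pleba\'nski's first heavenly equation \cite{Plebanski}.

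\medskip

\noindent{\bf Einstein case:} Przanowski \cite{Przanowski} described ASD Einstein metrics with non-zero scalar curvature as constant multiples of $g_K=K_{j\bar k}dz^jd\bar z^k+2e^K|dw|^2$, where
\[
K_{z\zb}K_{w\wb}-K_{z\wb}K_{w\zb}+e^K(2K_{z\zb}-K_zK_\zb)=0 .
\]
Every such $K$ gives a solution of (\ref{system}) by
\[
u=-\frac1{K_\zb},\qquad H=\frac{e^K}{|K_z|^2}.
\]
To check this, note that Przanowski's equation says that the Hermitian matrix of $g_K$ has determinant $e^K|K_z|^2$. Hence (\ref{metric}) equals $K_{z\zb}|K_z|^{-4}g_K$, and $\omega/u_z=\omega_K/K_z^2$, where $\omega_K$ is the fundamental form of $g_K$. The same determinant condition gives
\[
\pb\omega_K=2ie^KK_\zb\,d\zb\wedge dw\wedge d\wb=2K_z^{-1}\,\pb K_z\wedge\omega_K .
\]
Thus (\ref{equiv}) holds, and the second equation of (\ref{system}) follows from Proposition \ref{ansatz} because $g_K$ is ASD.

\end{document}
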